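\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\qb}{\bar q}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\boldsymbol{\ell}}
\begin{document}

\begin{center}
{\Large\bf Exact backward evolution for CCFM:\\ unit-weight events with the true gluon virtuality}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}\noindent
{\bf Abstract:} We construct a backward evolution for the running-coupling CCFM equation whose unit-weight events are distributed exactly as in forward evolution, with the true gluon virtuality in the hard process. This holds for any grid spacing. We also prove a bound on the rejection rate. For hard processes with ordinary thresholds it makes the cost polynomial in $\ln s$, outside an arbitrarily small fraction of energies.
\end{quotation}

\section{Introduction}

The CCFM equation \cite{CCFM} describes initial-state radiation at small $x$ as an angular-ordered chain of gluons. Forward evolution from the proton \cite{SMALLX} generates this chain directly, but the events are weighted and many of them miss the hard process. Jung and Salam \cite{JS} showed how to start from the hard process and evolve backwards. Their method is the basis of the {\sc Cascade} generator.

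That method involves two approximations. Firstly, the branchings are guided by a gluon density interpolated on a grid. This density does not solve the equation exactly, and its errors pass into the final state. Secondly, the virtuality of the gluon entering the hard process depends on the whole chain, which does not yet exist when the hard process is chosen. In \cite{JS} it is given the value it would have without radiation, and the cascade is discarded if the kinematics later prove impossible.

In this article we remove both approximations and prove what it costs to do so. There are two results.
\begin{itemize}
\item For any grid spacing, the accepted events are independent, have unit weight and follow exactly the distribution of forward evolution, eq.~\eqref{exact}. The cross section of the hard process is evaluated with the true virtuality.
\item The acceptance rate obeys an explicit lower bound for any bounded hard process with a limited range of angles, eq.~\eqref{acc}. For processes of the form met in heavy-quark photoproduction it is at least $e^{-2\epsilon}$, at all but a fraction $\epsilon$ of the energies in a unit interval of $\ln s$. The preparation time is polynomial in $\ln s$ and $1/\epsilon$, and at fixed $\epsilon$ an event then takes $O(\ln^2s)$ operations.
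\end{itemize}
The work is analytical, and we report no implementation.

Section~\ref{why} compares the available methods, and section~\ref{chain} sets up the weight of a chain. The backward evolution is described and shown to be exact in section~\ref{back}. Its efficiency is derived in section~\ref{results}.

\section{Why a table of upper bounds?}\label{why}

There are three natural ways of generating a chain that fits a given hard process.

The usual one is to guide the shower with ratios of parton densities \cite{Sjo,MW}. It is kept in {\sc Cascade3} \cite{C3}, where the hard kinematics are fixed before the shower. The mismatch between shower and densities has been analysed in \cite{FW}, and the two have been made to obey the same equation in \cite{PDF2ISR}. Even then, the method is exact only if the stored density is an exact solution. The need for densities that also depend on the virtuality was stressed in \cite{CZ}.

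The second way is to generate a simpler chain and correct it with weights. The constrained Monte Carlo algorithms of \cite{CMC} do this at fixed final $x$, without a stored density. The non-Sudakov form factor is included as a weight in \cite{CohRad}, and the small-$x$ backward showers of \cite{SWZ} reweight each branching. We know of no bound on the cost of unweighting these algorithms.

The third way is rejection from an upper bound, which is exact. However, the obvious bound on the CCFM weight has a normalisation of order $\exp(\ab\ln^2s)$, so it comes with no useful guarantee. We shall instead compute a bound on a logarithmic lattice.

The idea of solving a rounded problem by dynamic programming, sampling it backwards and then rejecting is taken from Dyer's algorithm for knapsack solutions \cite{Dyer}. The step-by-step rejection of section~\ref{three} is that of \cite{Huber}, and our treatment of rare chains is a defensive mixture \cite{Hest}. A different approach to exact sampling of weighted paths is given in \cite{ACDR}. What is new here is the construction for the CCFM chain and the proof that its bound is tight. The difficulty is that rounding lets through chains which violate the cutoff or the angular ordering, and no estimate of the smoothness of the gluon density is available to control them. We shall map all such chains onto allowed ones by a translation.

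\section{The CCFM chain}\label{chain}

We use the equation of \cite{JS}, in units where the collinear cutoff is $Q_0=1$. The coupling may be fixed, or running and frozen in the infrared. We need only
\begin{equation}
0<\ab(k)\le a,\qquad |d\ln\ab/d\ln k|\le\beta .
\end{equation}
For $F=x{\cal A}$ the input is $F_0=c\,(1-x)^4e^{-k^2/k_s^2}$, with $0<x<1$. The Sudakov form factor is $\Delta_s(\qb,p)=e^{S(p)-S(\qb)}$, where
\begin{equation}
S(q)=2\int_1^q\frac{d\ell}{\ell}\,\ab(\ell)\ln\frac q\ell\quad(q>1),\qquad S(q)=0\quad(q\le1).
\end{equation}
Thus $0\le dS/d\ln q\le2a\ln_+q$, with $\ln_+=\max(\ln,0)$.

A branching with momentum fraction $z$ emits a gluon of transverse momentum $\bl$ and leaves an exchanged gluon of transverse momentum $\bk$. We define
\begin{equation}
t=\ln\frac z{1-z},\qquad q=\frac{\ell}{1-z}=\ell(1+e^t),\qquad p=zq=\ell e^t .
\end{equation}
The splitting function is $\tilde P=\ab(\ell)/(1-z)+\ab(k)\Delta_{ns}/z$. The three cases in the non-Sudakov form factor of \cite{JS} combine into
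\begin{equation}
\ln\Delta_{ns}=-\ab(k)\left[\ln_+^2(k/p)-\ln_+^2(k/q)\right]\le0 .
\end{equation}
Since $dz=z(1-z)\,dt$, the CCFM equation for $\tilde F=e^{S(\qb)}F$ reads
\begin{align}
\tilde F(x,k,\qb)&=F_0(x,k)+\int dt\,\frac{d^2\ell}{\pi\ell^2}\,\Theta(\ell-1)\,\Theta(\qb-p)\,R\;\tilde F\Big(\frac xz,|\bk+\bl|,q\Big),\label{ccfm}\\
R(\ell,k,t)&=\big[z\,\ab(\ell)+(1-z)\,\ab(k)\Delta_{ns}\big]\,e^{S(p)-S(q)} .
\end{align}

Only two properties of $R$ will be used. The first is $0<R\le a$. For the second, let $\ln\ell$, $\ln k$ and $t$ stay in $[-X,X]$, with $X\ge1$, and let each change by at most $\rho$. Then $\ln p$ and $\ln q$ are at most $3X$ and change by at most $2\rho$, so each Sudakov exponent changes by at most $12aX\rho$. The two logarithms in $\Delta_{ns}$ are at most $3X$ and change by at most $3\rho$, so $\ln\Delta_{ns}$ changes by at most $(9a\beta X^2+36aX)\rho$. The remaining factors contribute $(1+\beta)\rho$. Hence
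\begin{equation}
|\,\text{change in }\ln R\,|\le\Lambda\rho,\qquad \Lambda=2+\beta+60aX+9a\beta X^2 .\label{lip}
\end{equation}

A chain starts from $(x_0,\bk_0)$ and has emissions $j=1,\dots,n$. We treat transverse vectors as complex numbers and put
\begin{equation}
t_0=\ln\frac{x_0}{1-x_0},\quad \bl_j=\bk_{j-1}e^{\zeta_j},\quad \bk_j=\bk_{j-1}(1-e^{\zeta_j}),\quad x_j=z_jx_{j-1},\label{rec}
\end{equation}
with $|{\rm Im}\,\zeta_j|\le\pi$. Let $p_p$ and $p_e$ be the beam momenta and $s=2p_p\cdot p_e$. The exchanged gluon has four-momentum $x_jp_p-(v_j/x_js)\,p_e+\bk_j$, and so its virtuality is $k_j^2+v_j$. The massless remnant takes a fraction $k_0^2/[(1-x_0)s]$ of $p_e$, and emission $j$ takes $\ell_j^2/[(1-z_j)x_{j-1}s]$. Momentum conservation gives
\begin{equation}
v_0=k_0^2e^{t_0},\qquad v_j=z_jv_{j-1}+\ell_j^2e^{t_j}.\label{virt}
\end{equation}

The hard process is described by its cross section $H(\omega)$ per unit $\ln\qb$, where $\omega=(\ln x,\ln k,\ln\qb,\ln v)$ and $x,k,v$ belong to the last gluon. Here $\qb$ replaces the photon energy as an integration variable; section~\ref{photo} gives an example. The other variables of the hard process are integrated over in $H$ and are generated afterwards in the usual way, as is the overall azimuth. We assume that $0\le H\le H_{\max}$, and that $H$ vanishes unless $1\le\qb\le xe^L$, for some $L\ge1$.

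Iterating eq.~\eqref{ccfm} gives the distribution of events $\gamma$ in forward evolution:
\begin{align}
W(\gamma)&=B\,\prod_{j=1}^n\big[R_j\,\Theta(\ell_j-1)\,\Theta(q_j-p_{j-1})\big]\,\Theta(\qb-p_n)\,e^{-S(\qb)}H(\omega),\label{W}\\
d\gamma&=dt_0\,d\ln k_0\,d\ln\qb\,\prod_{j=1}^n\frac{dt_j\,d^2\zeta_j}{\pi}.
\end{align}
Here $p_0=0$ and $B=JF_0(x_0,k_0)$, with the Jacobian $J=2k_0^2(1-x_0)$. The cross section is $\sigma[H]=\int W\,d\gamma$, where the integral includes the sum over $n$. Our task is to sample $W/\sigma[H]$.

\section{Backward evolution without approximation}\label{back}

The number of emissions and the range of $\ln k$ are too large for a table to cover every chain. We therefore first set aside a class of rare chains, which are generated separately and without error.

\subsection{Rare chains}

In terms of the angles $\theta_j=q_j/x_{j-1}=p_j/x_j$, the ordering is $\theta_1<\dots<\theta_n<\qb/x$. Emission $j$ carries the momentum fraction $\ell_j/\theta_j<1$. If $W>0$, all emissions thus lie in the triangle $1<\ell<\theta<e^L$. Its measure with respect to $d\ln\theta\,d^2\ell/\pi\ell^2$ is $L^2$.

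Consider the following simple generator. Take $\ln x$ uniform in $[-L,0]$ and $\ln\qb$ uniform in $[0,L]$. Fill the triangle with a Poisson process of intensity $2a$, ordered in $\theta$. Choose $i\in\{0,\dots,n\}$ uniformly, and draw $\bk_i$ from $\psi(k)\,d^2k/\pi$, with $\psi=1/[2k(1+k)^2]$. Momentum conservation fixes everything else, and the attempt is lost if $x_0\ge1$.

Each change of variables $(\ln x_j,\ln\theta_j)\to(\ln x_{j-1},t_j)$ has unit Jacobian, because $t_j=\ln(x_j\theta_j/\ell_j)$ and $\ln x_{j-1}=\ln x_j-\ln z_j$. Wherever $W>0$, the density of this generator is therefore
\begin{equation}
Q(\gamma)=J\,\frac{e^{-2aL^2}(2a)^n}{L^2(n+1)}\sum_{i=0}^n\psi(k_i).
\end{equation}
We have $W\le JF_0a^nH_{\max}$ and $(n+1)2^{-n}\le\frac43e^{-n/4}$. If the smallest $k_i$ is below $1$, we use $1/\psi(k_i)\le8k_i$. Otherwise we use $1/\psi(k_0)\le8k_0^3\le9.3\,k_s^3e^{k_0^2/2k_s^2}$. With $C=13c(1+k_s^3)$ this gives
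\begin{equation}
\frac WQ\le CH_{\max}L^2e^{2aL^2}\times e^{-n/4}\,(1-x_0)^4\,e^{-k_0^2/2k_s^2}\,\min(1,k_0,\dots,k_n).\label{WQ}
\end{equation}

Now fix a small cross section $\eta>0$, and let $M$ be the smallest integer with
\begin{equation}
M\ge\max\big\{3,\;L^2,\;k_s^2,\;\ln(CH_{\max}L^2e^{2aL^2}/\eta)\big\}.\label{M}
\end{equation}
We put $N=4M$, and take $X=7M$ in eq.~\eqref{lip}, so that $\Lambda=O(M^2)$.

A chain is called \emph{common} if $W>\eta Q$. For such a chain each of the last four factors in eq.~\eqref{WQ} exceeds $e^{-M}$, so that
\begin{equation}
n<N,\qquad1-x_0>e^{-M},\qquad k_0^2<2Mk_s^2,\qquad k_i>e^{-M}.
\end{equation}
The triangle confines $\ln x_j$, and for $j\ge1$ also $t_j$, $\ln\ell_j$, $\ln p_j$ and $\ln q_j$, to $[-L,L]$. Moreover $k_j\le k_0+ne^L<e^{2M}$ and $e^{-3M}<v_j\le v_0+ne^{2L}<e^{3M}$. For a common chain all of these logarithms, together with $t_0$, ${\rm Re}\,\zeta_j$ and $\ln|1-e^{\zeta_j}|$, therefore lie in $[-3M,3M]$.

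\subsection{The table}\label{table}

Choose a spacing $0<\delta\le1$. We divide the integration variables into disjoint boxes $b$, and write $|b|$ for the volume of a box in the measure $d\gamma$.
\begin{itemize}
\item Initial boxes are squares of side $\delta$ in $(t_0,\ln k_0)$, covering $|t_0|\le3M$ and $e^{-M}\le k_0\le\sqrt{2M}\,k_s$.
\item Emission boxes are rectangular in $(t,\zeta)$. They cover the region where $t$, ${\rm Re}\,\zeta$ and $\ln|1-e^\zeta|$ lie in $[-3M,3M]$, and each of these three varies by at most $\delta$ across a box.
\item Hard boxes are intervals of length $\delta$ covering $0\le\ln\qb\le L$.
\end{itemize}
The derivative of $\ln(1-e^\zeta)$ is $O(1+1/|\zeta|)$, so sides of order $\delta\min(1,|\zeta|)$ suffice in the $\zeta$ plane. Each halving of $|\zeta|$ near the origin then adds $O(\delta^{-2})$ rectangles, and there are $O(M^2/\delta^3)$ emission boxes in all.

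A sequence of boxes defines a \emph{rounded chain}, which we denote by hats. It is obtained by applying eqs.~\eqref{rec} and \eqref{virt} to the centres of the boxes, and rounding the components of
\begin{equation}
u_j=(\ln\hat x_j,\ln\hat k_j,\ln\hat p_j,\ln\hat v_j)
\end{equation}
to multiples of $\delta$ after every step. At $j=0$ we keep $\hat p_0=0$. The site $u_j$ depends only on $u_{j-1}$ and the box $b_j$.

Let us compare the rounded chain with any true chain in the same boxes. A step adds at most $2\delta$ to the errors in $\ln x$ and $\ln k$, half from the box and half from rounding. These errors are thus at most $2(j+1)\delta$, and those in $\ln\ell_j$, $\ln p_j$ and $\ln q_j$ are at most $(2j+3)\delta$. The error in $\ln v_0$ is at most $4\delta$. If that in $\ln v_{j-1}$ is at most $4j\delta$, the logarithms of the two terms in eq.~\eqref{virt} have errors of at most $(4j+1)\delta$ and $(4j+3)\delta$. Both terms are positive, so after rounding the error in $\ln v_j$ is at most $(4j+4)\delta$. All errors at step $j$ are therefore bounded by
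\begin{equation}
D_j=4(j+1)\delta .\label{err}
\end{equation}
We keep only the sites whose components are at most $3M+D_j$ in modulus, with the exception of $\ln\hat p_0$.

For $\tau\ge0$, let $H_\tau(\omega)$ be the supremum of $H$ over the points that differ from $\omega$ by at most $\tau$ in each component. The three kinds of factor in $W$ are bounded as follows.
\begin{itemize}
\item $B^+(b)$ is the supremum of $B$ on the initial box.
\item $R_j^+(u,b)$ is an upper bound on $R$ for $(\ln\ell,\ln k,t)$ within $D_j$ of their rounded values. It is set to zero if $\ln\hat\ell_j\le-D_j$ or $\ln\hat q_j\le\ln\hat p_{j-1}-2D_j$.
\item $G_n^+(u,b)=H_{D_n}(\hat\omega)\exp[-S(\hat{\qb}e^{-\delta})]$. It is set to zero if $\ln\hat{\qb}\le\ln\hat p_n-2D_n$.
\end{itemize}
When $D_N\le1$, eq.~\eqref{lip} allows the explicit choice $R_j^+=e^{\Lambda D_j}R(\hat\ell_j,\hat k_j,\hat t_j)$. In that case we use this bound or a sharper one.

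Define $W^+=B^+\prod_jR_j^+\,G_n^+$ for the box sequences with $n\le N$ that stay on the retained sites, and $W^+=0$ otherwise. By eq.~\eqref{err},
\begin{equation}
W(\gamma)\le W^+(\gamma)\qquad\text{for every common chain.}\label{dom}
\end{equation}

The integral of $W^+$ is computed by a forward recursion:
\begin{align}
U_0(u)&=\sum_{b\to u}B^+(b)\,|b|,\qquad U_j(u')=\sum_{(u,b)\to u'}U_{j-1}(u)\,R_j^+(u,b)\,|b|,\label{U}\\
Z&=\int W^+d\gamma=\sum_{n=0}^N\sum_{u,b}U_n(u)\,G_n^+(u,b)\,|b| .\label{Z}
\end{align}
The table $U$ takes the place of the unintegrated gluon density. The recursion for it does not involve $H$.

\subsection{Generation and comparison with forward evolution}

One trial consists of the following steps.
\begin{itemize}
\item[$a$.] With probability $\eta/(Z+\eta)$, draw a chain from $Q$, accept it with probability $\min(1,W/\eta Q)$, and end the trial. Otherwise continue.
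\item[$b$.] Select the hard process, that is $n$, $u_n$ and the hard box, in proportion to the terms of eq.~\eqref{Z}.
\item[$c$.] For $j=n,\dots,1$, select the preceding site $u_{j-1}$ and the box $b_j$ in proportion to the terms of $U_j(u_j)$. Select the initial box in the same way from $U_0(u_0)$.
\item[$d$.] Draw a uniform point in each box and compute the true momenta from eqs.~\eqref{rec} and \eqref{virt}. Accept the event with probability $(W-\eta Q)_+/W^+$, where $(y)_+=\max(y,0)$.
\end{itemize}
The last probability is at most one by eq.~\eqref{dom}. A rejected trial is discarded completely, including its hard process.

In the product of the probabilities of steps $b$ and $c$, every $U_j$ cancels. The chain tested in step $d$ therefore has density $W^+/Z$. Adding the two branches, a trial returns $\gamma$ with density
\begin{equation}
\frac{\min(W,\eta Q)+(W-\eta Q)_+}{Z+\eta}=\frac{W(\gamma)}{Z+\eta}.\label{exact}
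\end{equation}
This is the first result. Trials are independent, so the accepted events are independent samples of $W/\sigma[H]$, whatever the values of $\delta$ and $\eta$. The factor $H$ in $W$ contains the true virtuality, so no event needs to be repaired afterwards. The accepted fraction, multiplied by $Z+\eta$, is an unbiased estimate of the cross section.

\section{Results on the efficiency}\label{results}

\subsection{The acceptance rate}\label{rate}

Write $D=D_N$, and define
\begin{equation}
\rho=4(N+1)D,\qquad\tau=(N+2)\rho=16(N+1)^2(N+2)\,\delta .
\end{equation}
We shall show that for $\tau\le1$
\begin{equation}
Z\le e^{\Lambda\tau}\sigma[H_\tau],\qquad\text{and hence}\qquad P_{\rm acc}=\frac{\sigma[H]}{Z+\eta}\ge\frac{\sigma[H]}{e^{\Lambda\tau}\sigma[H_\tau]+\eta}.\label{acc}
\end{equation}
Thus, apart from the adjustable factor $e^{\Lambda\tau}$ and the term $\eta$, the loss is no more than the effect of relaxing the hard process by $\tau$.

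Take any chain with $W^+>0$. It need not be allowed, but by eq.~\eqref{err} its true variables satisfy
\begin{equation}
\ln\ell_j>-2D,\qquad\ln q_j>\ln p_{j-1}-4D,\qquad\ln\qb>\ln p_n-4D .\label{near}
\end{equation}
Apply to it the map $T$ given by
\begin{equation}
\ln k_0\to\ln k_0+2D,\qquad\ln\qb\to\ln\qb+2D,\qquad t_j\to t_j-4D(n+1-j)\quad(j\ge1),\label{T}
\end{equation}
with $t_0$ and all the $\zeta_j$ fixed. For each $n$ this is a translation, so it is one-to-one and preserves $d\gamma$.

The chain $T\gamma$ is allowed. Every transverse momentum is multiplied by $e^{2D}$, which restores the cutoff. This common factor drops out of the ordering conditions. Apart from it, $\ln p_{j-1}$ falls by exactly $4D(n+2-j)$, whereas $\ln q_j=\ln\ell_j+\ln(1+e^{t_j})$ falls by at most $4D(n+1-j)$. Each condition between two emissions therefore gains at least $4D$. The last condition gains $4D$ from $t_n$. This repairs all the violations in eq.~\eqref{near}.

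We now compare the weights, factor by factor.
\begin{itemize}
\item The arguments of $R_j$ in $T\gamma$ are within $(4N+1)D$ of the rounded ones. The latter are at most $6M+2D$ in modulus, so both lie in $[-7M,7M]$. Eq.~\eqref{lip} gives $R_j^+\le e^{\Lambda\rho}R_j(T\gamma)$.
\item We have $B=2ck_0^2(1-x_0)^5e^{-k_0^2/k_s^2}$, and $k_0^2\le4Mk_s^2$ in the region concerned. The derivatives of $\ln B$ with respect to $t_0$ and $\ln k_0$ are bounded by $5$ and $2+8M$. The displacement from any point of the initial box is at most $3D$. As $3(7+8M)D\le2\rho$, we get $B^+\le e^{\Lambda\rho}B(T\gamma)$.
\item The last Sudakov exponent changes by at most $2a(M+1)(2D+2\delta)\le\Lambda\rho$.
\item The shifts of the $t_j$ add up to at most $2N(N+1)D$, and this bounds the change in $\ln x$. By eq.~\eqref{virt}, $v$ is a sum of positive terms of the form $\ell_j^2e^{t_j}\prod_{i>j}z_i$, with $\ell_0=k_0$. Hence $\ln v$ changes by at most $4D+2N(N+1)D$. Including the rounding error, each component of $\omega(T\gamma)-\hat\omega$ is at most $5D+2N(N+1)D\le\tau-7D$. Therefore $H_{D_n}(\hat\omega)\le H_{7D}(\hat\omega)\le H_\tau(\omega(T\gamma))$.
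\end{itemize}
There are at most $N+2$ factors $e^{\Lambda\rho}$. If $W_\tau$ denotes eq.~\eqref{W} with $H_\tau$ in place of $H$, we have found
\begin{equation}
W^+(\gamma)\le e^{\Lambda\tau}\,W_\tau(T\gamma).
\end{equation}
Integrating over $\gamma$ proves eq.~\eqref{acc}.

To count operations, we assign unit cost to real arithmetic, uniform random numbers and evaluations of elementary functions, $\ab$, $S$, $H$ and its local bound. There are $O(M)$ levels in eq.~\eqref{U}, each with $O(M^4/\delta^4)$ sites and $O(M^2/\delta^3)$ boxes. The preparation thus takes
\begin{equation}
O(M^7/\delta^7)=O(M^{28}/\tau^7)\label{cost}
\end{equation}
operations. This includes the alias tables \cite{Walker} with which each discrete choice is made in constant time. A trial then takes $O(M)$ operations on average.

\subsection{Processes with thresholds}\label{photo}

It remains to compare $\sigma[H_\tau]$ with $\sigma[H]$ when $H$ has sharp edges. Consider the production of a quark pair by a photon of momentum $yp_e$. The maximum angle is the angle of the pair, which gives $\qb^2=xys-v$. The squared mass of the pair is $\qb^2-k^2$. We accordingly take bounded functions of the form
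\begin{equation}
H=h(xs,k,\qb,v)\;g(\qb^2-k^2)\;f\Big(\frac{\qb^2+v}{xs}\Big).\label{class}
\end{equation}
The threshold factor $g\ge0$ is non-decreasing and vanishes below $1$. The flux factor $f\ge0$ is non-increasing and vanishes above $1$. Either may be discontinuous. The remaining factor $h>0$ is assumed to vary slowly: $\ln h$ changes by at most $\Lambda_h$ times the largest change in the logarithms of its arguments. These conditions define the class of processes treated here. They imply the support condition of section~\ref{chain} for any $L\ge\ln s$. We write $\sigma(s)$ for the cross section.

If the components of $\omega$ move by at most $\tau$, the argument of $g$ is at most $e^{-2\tau}(e^{4\tau}\qb^2-k^2)$, and that of $f$ is at least $e^{-3\tau}y$. Since $g$ vanishes for negative arguments, it follows that
\begin{equation}
H_\tau(x,k,\qb,v;s)\le e^{8\Lambda_h\tau}\,H(x,k,\qb e^{2\tau},v;se^{7\tau}).\label{shift}
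\end{equation}
Now integrate over the chain and substitute $\qb e^{2\tau}\to\qb$. Raising $\qb$ preserves the ordering, and it changes the Sudakov factor by at most $e^{\Lambda\tau}$. Thus
\begin{equation}
\sigma(s)\le\sigma[H_\tau]\le e^{(\Lambda+8\Lambda_h)\tau}\sigma(se^{7\tau}).\label{mono}
\end{equation}

Eq.~\eqref{shift}, with $D_n$ in place of $\tau$, also supplies an explicit bound to use in $G_n^+$. That bound is at most $e^{8\Lambda_hD}H_{7D}$, for which we left room in section~\ref{rate}. With $\Lambda'=2\Lambda+16\Lambda_h$, we obtain at every energy
\begin{equation}
Z\le e^{\Lambda'\tau}\,\sigma(se^{7\tau}).\label{energy}
\end{equation}
The acceptance is therefore controlled by the growth of the true cross section over a very small step in energy.

This growth can be large only at a few energies. Let $s=s_0e^E$ and $L=\ln s_0+2$. Let $0<\epsilon\le1$ and $\eta=\epsilon\sigma_0$, where $0<\sigma_0\le\sigma(s_0)$. By eq.~\eqref{mono}, which holds for arbitrarily small $\tau$, the function
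\begin{equation}
\phi(E)=\ln\sigma(s_0e^E)+\Lambda'E/7
\end{equation}
is non-decreasing on $[0,2]$. We take $\sigma_0$ to be a lower bound on $\sigma$ throughout this interval; the chains with no emission supply one. Summing the bound $W\le JF_0a^nH_{\max}$ over the triangle gives
\begin{equation}
\sigma\le ck_s^2H_{\max}L^2e^{aL^2}\le\sigma_0e^M .
\end{equation}
Hence $\phi(2)-\phi(0)\le M+\Lambda'$, and for $7\tau\le1$
\begin{equation}
\int_0^1dE\,\big[\phi(E+7\tau)-\phi(E)\big]\le7\tau\,(M+\Lambda').
\end{equation}
Choose $7\tau=\epsilon^2/(M+\Lambda')$. The integrand is non-negative, so it exceeds $\epsilon$ on a set of measure at most $\epsilon$. At all other $E\in[0,1]$, eq.~\eqref{energy} gives $Z\le e^\epsilon\sigma(s)$, and so
\begin{equation}
P_{\rm acc}\ge\frac1{e^\epsilon+\epsilon}\ge e^{-2\epsilon}.
\end{equation}
This is the second result. Provided that $H_{\max}/\sigma_0$ is at most a power of $s$, eq.~\eqref{M} gives $M=O(\ln^2s+\ln(1/\epsilon))$. The preparation takes $O(M^{42}\epsilon^{-14})$ operations, by eq.~\eqref{cost}, and each accepted event takes $O(M)$ on average.

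\subsection{A table with three arguments}\label{three}

The virtuality was included in the table only to secure the efficiency. Exactness can also be had on a grid in $(\ln x,\ln k,\ln\qb)$, the variables of \cite{JS}, with the branchings generated one at a time from the true momenta.

Cover $[-3M,3M]^3$ with cubic cells $\Gamma$ of side $\delta$. We use the same emission boxes, but now with $\bl=-\bk e^\zeta$, so that the parent of $(x,\bk,\qb)$ is $(x/z,\bk(1-e^\zeta),q)$. Let $K=R\,\Theta(\ell-1)\Theta(\qb-p)$, and set $F_0$ to zero for $k^2\ge2Mk_s^2$. Neither this cut nor the finite range affects common chains. Starting from $V_{-1}=0$, compute
\begin{equation}
V_m(\Gamma)=F_0^+(\Gamma)+\sum_b|b|\,K^+(\Gamma,b)\,V_{m-1}^+(\Gamma,b),\qquad m\le N.\label{V}
\end{equation}
Here $F_0^+$ is the supremum of $F_0$ on the cell. $K^+$ bounds $R$ on the cell and box, as in section~\ref{table}, and is zero if one of the step functions vanishes throughout. $V_{m-1}^+$ is the largest entry among the cells that meet the ranges of the parent's three coordinates. Entries outside the grid are zero.

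Let $\bar H=\sup_vH$, and let $G^+(\Gamma)$ be the product of the suprema of $2k^2$, $e^{-S(\qb)}$ and $\bar H$ on the cell. Put $Z'=\delta^3\sum_\Gamma G^+V_N$. Step $a$ is unchanged, with $Z'$ in place of $Z$. The other steps become the following.
\begin{itemize}
\item[$b'$.] Select a cell in proportion to $G^+V_N$, take a uniform point in it, and set $m=N$.
\item[$c'$.] With probability $F_0(x,k)/V_m(\Gamma)$, stop the evolution. With probability $|b|K^+V_{m-1}^+/V_m(\Gamma)$, draw a uniform emission in the box $b$. If its parent lies in $\Gamma'$, keep it with probability $KV_{m-1}(\Gamma')/K^+V_{m-1}^+$ and repeat this step from the parent with $m\to m-1$. In every other case the trial is lost.
\item[$d'$.] Once the evolution has stopped, compute $v$ and accept the event with probability $2k^2e^{-S(\qb)}H\,(1-\eta Q/W)_+/G^+$, evaluated at the hard process.
\end{itemize}
The factors $V_m$ cancel between successive steps, and step $c'$ produces a chain with density $F_0\prod K/V_N$. By eq.~\eqref{ccfm}, these three steps yield the measure $(W-\eta Q)_+d\gamma/Z'$. Eq.~\eqref{exact} follows as before.

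For the efficiency, expand eq.~\eqref{V} by following the maximising cell at every step. This writes $Z'$ as a sum over hard cells and box sequences. Consider any true chain that starts in the hard cell and passes through these boxes. After $j$ steps it is within $(2j+2)\delta\le D$ of every point of the maximising cell, so eq.~\eqref{near} holds again.

Apply the translation \eqref{T}, with $\ln k$ in place of $\ln k_0$, and also lower $\ln x$ by $D+2n(n+1)D$. Then $\ln x_0$ falls by at least $D$, and $(1-x_0)^4$ is at least its supremum on the last cell. The Gaussian costs at most a factor $\exp[2M(e^{6D}-1)]\le e^\rho$, and the Jacobian $2k^2$ increases. The other factors are bounded as in section~\ref{rate}. For $\tau\le1$ we conclude that
\begin{equation}
Z'\le e^{\Lambda\tau}\sigma[\bar H_\tau].
\end{equation}
The only price of the smaller table is that $\bar H$ replaces $H$ in the denominator of eq.~\eqref{acc}.

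\section{Conclusion}

We have shown that backward evolution for the CCFM equation can be made exact. Replacing the gluon density by a table of upper bounds turns the grid error into a loss of efficiency, and it allows the hard process to depend on the true virtuality. A translation of the chain bounds this loss, and shows that a table of size polynomial in $\ln s$ is enough.

The limits of the result are the following. Exactness is with respect to the CCFM equation, whose logarithmic accuracy is unchanged. The guarantee of an acceptance close to one leaves out a fraction $\epsilon$ of energies, although exactness and eq.~\eqref{energy} hold there too. Finally, the degree of the polynomial is a worst-case figure, far too large to guide the choice of a grid. Since any grid gives exact events, the spacing can be chosen for speed alone, but running times remain to be measured.

\end{document}
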